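\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}
\title[Basic double links cut out by two surfaces]{Basic double links of
space curves as set-theoretic complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, in every characteristic, complete intersection structures on a
large class of reducible space curves. We show that a basic double link of a
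locally complete intersection curve is the set-theoretic intersection of two
surfaces, provided the added curve contains a line. As applications, such a
curve of degree $d$ becomes a set-theoretic complete intersection after adding
a plane curve of degree at most $\lceil\sqrt{2d}\,\rceil$, and a smooth
rational curve does so after adding any line that meets it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Chiarli, Greco and Nagel \cite{CGN} have described by explicit equations all
curves in a double plane of $\PP^3$, and have used this to study the even
liaison classes of these curves. Their work is an instance of a general
problem: to find out which multiple structures, with which Hartshorne-Rao
modules, exist on a given support. The oldest case of this problem asks whether
every connected curve in $\PP^3$ supports a complete intersection, that is,
whether it is the set-theoretic intersection of two surfaces.

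Three surfaces always suffice (Kneser \cite{Kn}). In affine three-space two
suffice for every locally complete intersection curve, by work of Ferrand
\cite{F} and Szpiro \cite{Sz}. In projective space the answer is positive for
monomial curves in positive characteristic (\cite{H2}, \cite{Mo}). In
characteristic zero the classical positive results concern special curves, such
as the arithmetically Cohen-Macaulay monomial curves (\cite{RV}, \cite{SV}). We
refer to \cite{L} for a survey and to \cite{E}, \cite{Q} for more recent work.

The affine theorem does not carry over to $\PP^3$, because the two affine
equations acquire an uncontrolled common curve in the plane at infinity. The
purpose of this paper is to control that curve. The natural language for this
comes from liaison. Let $C\subset\PP^3$ be a curve over an algebraically closed
field, let $f\in I_C$ be a non-zero form, and let $g$ be a form of positive
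degree prime to $f$. The ideal $gI_C+(f)$ defines a \emph{basic double link} of
$C$. Its support is $C\cup V(f,g)$, and its Hartshorne-Rao module is a shift of
that of $C$. Up to deformation, an even liaison class is built from a minimal
curve by repeating this operation (see \cite{M}). Our main result is the
following.

\begin{theorem}\label{main}
Let $C\subset\PP^3$ be a locally complete intersection curve. Let $f,g$ be
forms of positive degree without common factor such that $f$ vanishes on $C$
and $V(f,g)$ contains a line. Then there are forms $P,Q$ with
$$V(P,Q)=C\cup V(f,g).$$
\end{theorem}

There is no assumption on the characteristic, on the genus or on the
Hartshorne-Rao module, and $C$ need not be connected. If $g$ is linear, the
theorem says that the curve at infinity in the theorem of Ferrand and Szpiro
can be prescribed almost at will.

\begin{corollary}\label{plane}
Let $C\subset\PP^3$ be a locally complete intersection curve of degree $d$ and
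let $H$ be a plane containing no component of $C$. Let $B\subset H$ be any curve
which contains the set $C\cap H$ and has a line among its components. Then
$C\cup B$ is a set-theoretic complete intersection. There is such a curve $B$
of degree at most $\lceil\sqrt{2d}\,\rceil$.
\end{corollary}

For a smooth rational curve a single point of contact can take the place of the
whole plane section.

\begin{theorem}\label{rational}
Let $X=B\cup C_1\cup\dots\cup C_r\subset\PP^3$ be connected, where the curve $B$
is a set-theoretic complete intersection and the $C_i$ are smooth rational
curves. Assume that $B$ contains a line, or that one of the $C_i$ is a line
meeting $B$. Then $X$ is a set-theoretic complete intersection. In particular:
\begin{itemize}
\item[(i)] the union of a smooth rational curve of any degree and any line
meeting it is a set-theoretic complete intersection;
\item[(ii)] a connected curve whose components are smooth and rational is a
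set-theoretic complete intersection as soon as one of them is a line.
\end{itemize}
\end{theorem}

Here the components may meet in an arbitrary way, so $X$ need not be locally a
complete intersection.

These results do not solve the classical problem. Our construction starts from
a subcurve that is already cut out by two surfaces, so it says nothing about
irreducible curves. It also does not settle the union of a curve of positive
genus and one line (Remark \ref{limits}).

The proof works on the complement of $V(f,g)$, where $f/g$ is a morphism to
$\PP^1$ with affine fibres. Rational functions of $f/g$ can be used there as
cut-off functions, to pass from one local pair of equations to another. They
have poles, and the point is to arrange that the poles produce no new common
zeros. After recalling two known results in Section \ref{prelim}, we do this in
Section \ref{pairs}. In Section \ref{links} we apply the resulting
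approximation lemma to the bundle of a Ferrand double structure and obtain
Theorem \ref{main}. Section \ref{attach} deals with rational curves.

\section{Conventions and Known Results}\label{prelim}

The following conventions are in force in all sections.

\begin{itemize}
\item $K$ is an algebraically closed field of any characteristic,
$R:=K[x,y,z,t]$ and $\PP^3:=\Proj(R)$. A \emph{form} is a homogeneous element
of $R$.
\item A \emph{curve} is a non-empty locally Cohen-Macaulay closed subscheme of
$\PP^3$ of pure dimension one. Unions, intersections and inclusions of curves
refer to their supports, and $V(\,\cdot\,)$ denotes a zero set in $\PP^3$.
\item A curve is a \emph{set-theoretic complete intersection} if its support is
$V(P,Q)$ for two forms $P,Q$.
\item If $h$ is a form of positive degree, then $U_h:=\PP^3\setminus V(h)$. This
is an affine variety.
\item A \emph{pair} over a ring is a column vector with two entries. It is
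\emph{unimodular} if the entries generate the unit ideal. A pair of regular
functions on an affine variety is unimodular if and only if it vanishes nowhere.
\end{itemize}

We shall use the theorem of Quillen and Suslin that vector bundles on affine
space are trivial (see \cite{La}). We also need the construction of Ferrand in
the following form.

\begin{theorem}[Ferrand]\label{ferrand}
Let $C\subset\PP^3$ be a locally complete intersection curve. For every
sufficiently large integer $m$ there are a vector bundle $\cE$ of rank two on
$\PP^3$ with $\det\cE\cong\cO(4-m)$ and a section of $\cE$ whose zero set is the
support of $C$.
\end{theorem}

Indeed, for $m\gg0$ there is a surjection $\mathcal I_C\to\omega_C(m)$. Its
kernel defines a locally complete intersection double structure $Y$ on $C$ with
$\omega_Y\cong\cO_Y(-m)$, and $\cE$ is obtained from $Y$ by Serre's
construction. See \cite{F} and \cite{H1}, Theorems 1.1 and 1.5.

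\section{Unimodular pairs along a pencil}\label{pairs}

In this section we approximate a unimodular pair, near one member of a pencil
of surfaces, by a pair that is regular and unimodular on the complement of that
member. Let us fix two forms $f,g$ of the same degree $k\ge1$ without common
factor, and set
$$U:=U_f\cup U_g=\PP^3\setminus V(f,g),\qquad s:=f/g\colon U\to\PP^1.$$
We denote by $T$ the coordinate of $\PP^1=K\cup\{\infty\}$. Then $U_f$ and $U_g$
are the complements in $U$ of the fibres over $0$ and $\infty$, respectively.

For $a\in\PP^1$ let $A_a$ be the stalk of $s_*\cO_U$ at $a$. Thus $A_a$ is the
ring of rational functions on $\PP^3$ which are regular on the preimage of some
neighbourhood of $a$. We have $\cO(U_{fg})\subseteq A_a$ if $a\ne0,\infty$.
Moreover, every element of $\cO(U_{fg})$ lies in $s^{-M}A_0$ and in
$s^{M}A_\infty$ for $M\gg0$. We use the local parameters $\pi_a:=s-a$ for
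$a\in K$ and $\pi_\infty:=s^{-1}$.

\begin{definition}
A pair $w$ of rational functions on $\PP^3$ is \emph{pure of order $e$ at $a$}
if $\pi_a^{\,e}w$ has entries in $A_a$ and vanishes at no point of the fibre
$s^{-1}(a)$.
\end{definition}

The next lemma is the key step. It applies to pairs that are pulled back from a
polynomial ring over $K[T,T^{-1}]$. The substitution in its proof is a variant
of the change of variables used in Noether normalization to make a polynomial
monic.

\begin{lemma}\label{approx}
Let $W$ be a unimodular pair over $K[T,T^{-1}][Y_1,\dots,Y_n]$, let
$y_1,\dots,y_n\in\cO(U_{fg})$, and put $w:=W(s,y_1,\dots,y_n)$. Fix an integer
$m\ge1$. Then for every sufficiently large integer $j$ there are a unimodular
pair $u$ over $\cO(U_f)$ and a function $\rho\in K(T)^*$ such that
$$\ord_0\rho=j\qquad\text{and}\qquad \rho(s)\,u-w\in s^mA_0^{\oplus2}.$$
\end{lemma}

\begin{proof}
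Write $W=W_0+\dots+W_d$, where $W_i$ is homogeneous of degree $i$ in
$Y_1,\dots,Y_n$ and $W_d\ne0$. Since $W$ is unimodular, $W_0=W(T,0)$ is not
zero. Choose $c=(c_1,\dots,c_n)\in K^n$ with $W_d(T,c)\ne0$. Then the vector
$W_d(a,c)\in K^2$ is zero for only finitely many $a\in K^*$.

Let $N$ be a large integer. Choose $\alpha\in K^*$ such that $W_d(a,c)\neq0$ for
each root $a$ of $1-\alpha T^N$, and put
$$\mu:=1-\alpha s^N,\qquad \lambda:=\mu^{-1},\qquad
y_i':=\lambda y_i+\lambda(\lambda-1)c_i,$$
$$w':=W(s,y_1',\dots,y_n').$$
Fix $M\ge0$ such that all $y_i$ lie in $s^{-M}A_0$ and in $s^MA_\infty$. We
examine $w'$ along each fibre of $s$.

\smallskip
(1) \emph{The fibre over $0$.} Here $\lambda\in A_0$ and $\lambda-1\in s^NA_0$,
whence
$$y_i'-y_i=(\lambda-1)(y_i+\lambda c_i)\in s^{N-M}A_0.$$
Since $W$ is a fixed pair of polynomials, there is a constant $M'$, independent
of $N$ and $\alpha$, with $w'-w\in s^{N-M'}A_0^{\oplus2}$. Thus for large $N$ we
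get
\begin{equation}\label{close}
w'-w\in s^mA_0^{\oplus2}.
\end{equation}

(2) \emph{The fibre over $\infty$.} Here $\lambda\in s^{-N}A_\infty$, whence
$y_i'\in s^{M-N}A_\infty$. Let $e$ be the highest power of $T$ occurring in
$W_0$, and let $v_\infty\in K^2\setminus\{0\}$ be its coefficient. Every monomial
of $W-W_0$ is divisible by some $Y_i$. Hence for large $N$ we have
$w'-W_0(s)\in s^{e-1}A_\infty^{\oplus2}$. It follows that $s^{-e}w'$ has entries
in $A_\infty$ and takes the constant value $v_\infty$ on the fibre.

(3) \emph{The fibre over a root $a$ of $1-\alpha T^N$.} The functions
$\mu^2y_i'=\mu y_i+(1-\mu)c_i$ lie in $A_a$ and are equal to $c_i$ on the fibre.
Therefore
$$\mu^{2d}w'=\sum_{i=0}^d\mu^{2(d-i)}\,W_i(s,\mu^2y_1',\dots,\mu^2y_n')$$
has entries in $A_a$ and takes the constant value $W_d(a,c)\ne0$ on the fibre.
As $\mu$ is a power of $\pi_a$ times a unit of $A_a$, the pair $w'$ is pure at
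$a$.

(4) \emph{The fibre over any other point $a$.} The $y_i'$ lie in $A_a$, and $s$
is a unit of $A_a$. Since $W$ is unimodular, $w'$ is pure of order $0$ at $a$.

\smallskip
Now fix $N$ and $\alpha$ as above. We have shown that $w'$ satisfies
(\ref{close}) and is pure, say of order $e_a$, at every $a\ne0$. Almost all
$e_a$ are zero.

Next we make the order at $\infty$ adjustable. Choose a $2\times2$ matrix $J$
over $K$ with $J^2=0$ and $Jv_\infty\ne0$. For $r\ge1$ put
$$w'':=(1+s^rJ)\,w'.$$
For all large $r$ the relation (\ref{close}) holds with $w''$ in place of $w'$.
The matrix $1+s^rJ$ is invertible over $A_a$ for $a\in K$, so $w''$ is pure of
order $e_a$ at every $a\in K^*$. Finally,
$$s^{-r-e}w''=(s^{-r}+J)\,s^{-e}w'$$
takes the value $Jv_\infty$ on the fibre over $\infty$. So $w''$ is pure of
order $e+r$ there.

Set
$$j:=r+e+\sum_{a\in K^*}e_a,\qquad \rho:=T^{j}\prod_{a\in K^*}(T-a)^{-e_a}.$$
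Then $\rho$ has order $j$ at $0$, order $-e_a$ at $a\in K^*$, and order $-e-r$
at $\infty$. Hence $u:=w''/\rho(s)$ is pure of order $0$ at every $a\ne0$. This
means that $u$ is regular and vanishes nowhere on $U_f$. As $r$ runs through all
large integers, so does $j$.
\end{proof}

For a pencil of planes every unimodular pair on $U_{fg}$ satisfies the
hypothesis of the lemma. This is the reason for the line in Theorem \ref{main}.

\begin{corollary}\label{offline}
Let $L\subset\PP^3$ be a line and let $\cE$ be a vector bundle of rank two on
$\PP^3\setminus L$. Then $\cE(j)$ has a nowhere vanishing section for every
sufficiently large $j$.
\end{corollary}

\begin{proof}
We may assume $L=V(z,t)$, and we take $f=t$, $g=z$. Then $U_f$ and $U_g$ are
isomorphic to $\Aff^3$, and
$$\cO(U_{fg})=K[s,s^{-1}][x/z,\,y/z]$$
is a polynomial ring over $K[s,s^{-1}]$. By the theorem of Quillen and Suslin,
$\cE$ has a basis $\varepsilon_1,\varepsilon_2$ on $U_f$ and a nowhere vanishing
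section $\varepsilon$ on $U_g$. On $U_{fg}$ we write
$\varepsilon=w_1\varepsilon_1+w_2\varepsilon_2$. The pair $w$ is unimodular, so
Lemma \ref{approx} applies to it.

Choose $m$ such that $s^{m-1}\varepsilon_1$ and $s^{m-1}\varepsilon_2$ are
regular on $U_g$. For large $j$ let $u$ and $\rho$ be given by the lemma, and put
$\sigma:=u_1\varepsilon_1+u_2\varepsilon_2$. This section vanishes nowhere on
$U_f$. The section $\rho(s)\sigma$ is regular near the fibre $s^{-1}(0)$ and
agrees with $\varepsilon$ on that fibre. Since $\ord_0\rho=j$, it follows that
$s^j\sigma$ is regular and vanishes nowhere on $U_g$. Hence
$t^j\sigma=z^js^j\sigma$ is a nowhere vanishing section of $\cE(j)$ on
$U_f\cup U_g$.
\end{proof}

\section{Basic double links}\label{links}

In this section we pass from a section of a bundle to two forms. We keep the
notation $f,g,k,U,s,A_a$ of Section \ref{pairs}. The main step is the following.

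\begin{proposition}\label{split}
Let
$$0\to\cO_U(ka)\to\cE\xrightarrow{\ \pi\ }\cO_U(kb)\to0$$
be an exact sequence of vector bundles on $U$, where $a,b\in\mathbb Z$. Let
$\tau$ be a section of $\cE$ whose zero set $\Gamma$ is contained in $V(f)$.
Then there are forms $P,Q$ such that $V(P,Q)\cap U=\Gamma$.
\end{proposition}

\begin{proof}
The sequence splits on the affine sets $U_f$ and $U_g$. Let $r_f$ and $r_g$ be
retractions of $\cE$ onto $\cO(ka)$ on these sets. On $U_{fg}$ their difference
factors through $\pi$, say $r_g-r_f=\zeta\pi$, where $\zeta$ is a section of
$\cO(ka-kb)$ on $U_{fg}$. Put
$$F:=\pi(\tau),\qquad G_f:=r_f(\tau),\qquad G_g:=r_g(\tau).$$
Then $G_g=G_f+\zeta F$ on $U_{fg}$. By assumption $F$ and $G_f$ have no common
zero on $U_f$, while the set of common zeros of $F$ and $G_g$ on $U_g$ is
$\Gamma$.

Consider the functions
$$\varphi:=F/f^b\in\cO(U_f),\qquad \gamma:=G_f/f^a\in\cO(U_f),\qquad
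\xi:=\zeta f^{\,b-a}\in\cO(U_{fg}).$$
Thus $G_g/f^a=\gamma+\xi\varphi$. Choose $\alpha,\beta\in\cO(U_f)$ with
$\alpha\varphi+\beta\gamma=1$, and set
$$\Phi:=\left[\begin{array}{cc}\varphi&-\beta\\ \gamma&\alpha\end{array}\right]
\in SL_2(\cO(U_f)),\qquad
w:=\left[\begin{array}{c}1+\xi\varphi\beta\\ \xi\varphi^2\end{array}\right].$$
Multiplying out, we find
\begin{equation}\label{cohn}
\Phi w=\left[\begin{array}{c}\varphi\\
\gamma+\xi\varphi(\beta\gamma+\alpha\varphi)\end{array}\right]
=\left[\begin{array}{c}F/f^b\\ G_g/f^a\end{array}\right].
\end{equation}
The pair $w$ is obtained by substituting $\xi,\varphi,\beta$ into
$$W:=\left[\begin{array}{c}1+Y_1Y_2Y_3\\ Y_1Y_2^2\end{array}\right].$$
This pair, a variant of a column of Cohn's matrix \cite{C}, is unimodular: its
first entry equals $1$ wherever the second one vanishes. Hence Lemma
\ref{approx} applies to $w$.

Choose $m$ so large that $s^{m+a-1}\Phi$ and $s^{m+b-1}\Phi$ have entries in
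$A_0$. Let $j$, $u$ and $\rho$ be given by the lemma, and let $v_1,v_2$ be the
entries of $\Phi u$. They are regular on $U_f$ and have no common zero there.
By (\ref{cohn}) and the choice of $m$ we have
\begin{equation}\label{congr}
s^b\rho(s)\,v_1-F/g^b\in sA_0,\qquad s^a\rho(s)\,v_2-G_g/g^a\in sA_0.
\end{equation}
Now put
$$P:=f^{\,j+b}v_1,\qquad Q:=f^{\,j+a}v_2.$$
These are sections of $\cO(k(j+b))$ and $\cO(k(j+a))$ on $U_f$ without common
zero. The function $\epsilon:=s^j/\rho(s)$ is a unit of $A_0$, and
$$P/g^{\,j+b}=\epsilon\,s^b\rho(s)\,v_1,\qquad
Q/g^{\,j+a}=\epsilon\,s^a\rho(s)\,v_2.$$
So (\ref{congr}) shows that $P$ and $Q$ are regular near the fibre
$s^{-1}(0)=V(f)\cap U$. It also shows that their common zeros on this fibre are
those of $F$ and $G_g$, that is, the points of $\Gamma$.

Thus $P$ and $Q$ are regular on $U$ and their zero set there is $\Gamma$. Since
the complement of $U$ has codimension two in $\PP^3$, they are forms.
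\end{proof}

The proposition does not say which components of $V(f,g)$ lie in $V(P,Q)$. The
next lemma adds the missing ones. Its proof is the device used by Barile and
Terai \cite{BT} and by Kimura \cite{Ki} for squarefree monomial ideals, with the
degrees adjusted.

\begin{lemma}\label{add}
Let $P,Q,f,g$ be non-zero forms of positive degree with
$V(P,Q)\subseteq V(f)$. Then there are forms $P',Q'$ with
$$V(P',Q')=V(P,Q)\cup V(f,g).$$
\end{lemma}

\begin{proof}
Passing to powers we may assume that $f$ and $g$ have the same degree $k$ and
that $k$ divides $\deg P$ and $\deg Q$. For large $l$ there are forms $D_1,D_2$
with $f^l=D_1P+D_2Q$, and the integer $n:=l+1-(\deg P+\deg Q)/k$ is positive.
Then
$$P':=g^nP-fD_2,\qquad Q':=g^nQ+fD_1$$
are homogeneous. They vanish on $V(f,g)$, and also on $V(P,Q)$ because $f$
vanishes there.

Conversely, consider a common zero of $P'$ and $Q'$. If $g\ne0$ at this point,
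then the identity $D_1P'+D_2Q'=g^nf^l$ gives $f=0$, whence $P=Q=0$. If $g=0$ at
this point, then $fD_1=fD_2=0$, whence $f^{l+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Passing to powers we may assume that $f$ and $g$ have the same degree $k$. Put
$B:=V(f,g)$ and let $L\subseteq B$ be a line. We may assume $C\not\subseteq B$.

By Theorem \ref{ferrand} there are a bundle $\cE$ of rank two on $\PP^3$ and a
section $\tau$ with zero set $C$ such that $\det\cE\cong\cO(c)$, where $c$ is a
multiple of $k$. By Corollary \ref{offline} there is a multiple $j$ of $k$ such
that $\cE(j)$ has a nowhere vanishing section on $\PP^3\setminus L$. Restricting
it to $U=\PP^3\setminus B$ we get an exact sequence of vector bundles
$$0\to\cO_U(-j)\to\cE|_U\to\cO_U(c+j)\to0.$$
Since $C\subseteq V(f)$, Proposition \ref{split} provides forms $P,Q$ with
$V(P,Q)\cap U=C\cap U$. This set is non-empty of dimension one, so $P$ and $Q$
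are non-zero and have positive degree. Moreover
$V(P,Q)\subseteq C\cup B\subseteq V(f)$. By Lemma \ref{add} the set
$V(P,Q)\cup B=C\cup B$ is the zero set of two forms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{plane}]
Write $H=V(h)$ and $B=V(h,p)$, where $h$ is linear and $p$ is a form of positive
degree not divisible by $h$. As $p$ vanishes on $C\cap H$, some power $p^N$ lies
in $I_C+(h)$. So there is a form $f\in I_C$ congruent to $p^N$ modulo $h$. Then
$V(f,h)=B$, and Theorem \ref{main} applies.

For the last claim put $e:=\lceil\sqrt{2d}\,\rceil$. The forms of degree $e-1$
on $H$ make up a vector space of dimension $e(e+1)/2>d$. Hence some curve of
degree $e-1$ in $H$ passes through the at most $d$ points of $C\cap H$. We take
for $B$ its union with a line of $H$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The condition on the line in Theorem \ref{main} is easy to meet.
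Suppose that the locally complete intersection curve $C$ lies on a surface
$V(f_0)$ of degree $s_0$, and let $\ell,\ell'$ be general linear forms. Then the
theorem applies to $f=f_0\ell^{\,i}$ and $g=(\ell')^{h}$ for all $i,h\ge1$. Thus
$C$ has a basic double link which is a set-theoretic complete intersection for
every choice of $\deg f>s_0$ and $\deg g\ge1$. By Lemma \ref{add} all further
basic double links of that curve are set-theoretic complete intersections too.
\item[(ii)] The surfaces $V(f)$ and $V(g)$ may be singular, reducible or
non-reduced. This is essential in the next section, where $f$ and $g$ are the
equations of a multiple structure constructed in an earlier step.
\end{itemize}
\end{remark}

\section{Attaching rational curves}\label{attach}

In this section we show that the equations of a set-theoretic complete
intersection can be changed so that one of them vanishes on a given smooth
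rational curve meeting it. The proof is a Euclidean algorithm on the rational
curve.

\begin{lemma}\label{euclid}
Let $B$ be a curve which is a set-theoretic complete intersection, and let $C$
be a smooth rational curve meeting $B$. Then there are forms $f,g$ such that
$V(f,g)=B$ and $f$ vanishes on $C$.
\end{lemma}

\begin{proof}
Suppose not. Then, whenever $V(f,g)=B$, neither $f$ nor $g$ vanishes identically
on $C$. For a form $h$ not vanishing identically on $C$ let $\nu(h)$ be the
number of zeros of $h|_C$ outside $B$, counted with multiplicity. Among all
ordered pairs $(f,g)$ with $V(f,g)=B$ choose one for which $\nu:=\nu(g)$ is
minimal.

Write the divisor of $g|_C$ as $\Delta'+\Delta''$, where $\Delta'$ is disjoint
from $B$ and $\Delta''$ is supported on $B$. Thus $\deg\Delta'=\nu$. Fix a point
$p\in B\cap C$. Let $N$ be a large integer and put $n:=N\deg f$. Then:
\begin{itemize}
\item $f^N|_C$ vanishes on the divisor $\Delta''$;
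\item $r:=n\deg C-\deg\Delta''-\nu+1$ is non-negative;
\item every section of $\cO_C(n-\deg g)$ is the restriction of a form.
\end{itemize}
Consider the subsheaf $\cM:=\cO_C(n)(-\Delta''-rp)$ of $\cO_C(n)$. It has degree
$\nu-1$ and coincides with $\cO_C(n)$ near $\Delta'$. The line bundle
$\cM(-\Delta')$ has degree $-1$ on $C\cong\PP^1$, so its first cohomology
vanishes. Hence there is a section $\theta$ of $\cM$ which agrees with $f^N|_C$
on $\Delta'$.

Regard $\theta$ as a section of $\cO_C(n)$. Then $\theta-f^N|_C$ vanishes on
$\Delta'+\Delta''$. So it is the restriction of $hg$ for some form $h$ of degree
$n-\deg g$. The form $f':=f^N+hg$ satisfies
$$V(g,f')=B\qquad\text{and}\qquad f'|_C=\theta.$$
By our assumption $\theta\ne0$. But then $\nu(f')\le\deg\cM=\nu-1$, which
contradicts the choice of $(f,g)$.
\end{proof}

\begin{proposition}\label{step}
Let $B$ be a curve which is a set-theoretic complete intersection, and let $C$
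be a smooth rational curve meeting $B$. Assume that $B$ contains a line or that
$C$ is a line. Then $B\cup C$ is a set-theoretic complete intersection.
\end{proposition}

\begin{proof}
Choose $f$ and $g$ as in Lemma \ref{euclid}. Since $V(f,g)$ is a curve, they have
positive degree and no common factor. If $B$ contains a line we conclude by
Theorem \ref{main}. If $C$ is a line we apply Lemma \ref{add} to two linear forms
$P,Q$ defining $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
If $B$ contains no line, we replace it by its union with a line $C_i$ that meets
it. By Proposition \ref{step} this union is again a set-theoretic complete
intersection. So we may assume that $B$ contains a line.

Since $X$ is connected, we can number the $C_i$ so that each $C_i$ meets
$B\cup C_1\cup\dots\cup C_{i-1}$. The claim now follows from Proposition
\ref{step} by induction on $i$. Statements (i) and (ii) are the case where $B$
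is a line.
\end{proof}

\begin{remark}\label{limits}
\begin{itemize}
\item[(i)] If all the $C_i$ are lines, only Lemmas \ref{add} and \ref{euclid} are
needed, and we claim no novelty for this case. Theorem \ref{main} is what allows
components which are not themselves known to be set-theoretic complete
intersections.
\item[(ii)] In Theorem \ref{rational} one may take for $B$ any of the curves
provided by Theorem \ref{main} or Corollary \ref{plane}. So $X$ may have
components of arbitrary genus.
\item[(iii)] Lemma \ref{euclid} fails for curves of positive genus. Indeed, if
$V(f,g)=B$ and $f$ vanishes on a smooth connected curve $C\not\subseteq B$, then
$g$ cuts out on $C$ a divisor supported on $B\cap C$. If $B\cap C$ is a single
point $p$, this forces $\cO_C(1)(-(\deg C)\,p)$ to have finite order in the
Jacobian of $C$. Thus the union of a general curve of positive genus and one
line requires a different argument.
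\end{itemize}
\end{remark}

\end{document}
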